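\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
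\DeclareMathOperator{\sgn}{sgn}

\title[A nonlinear Gauss--Weierstrass characterization]{A nonlinear Gauss--Weierstrass characterization of homogeneous Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the heat semigroup in the Gauss--Weierstrass characterization of $\dot\B^\beta_{p,q}$ can be replaced by the porous medium or fast diffusion flow with any exponent $m\neq1$, provided that $1<p\le\infty$ and $-2/p'<\beta<0$. Every distribution in this space, of any size and sign, is the initial trace of a unique global solution, and its norm is equivalent to a $\Z$-space norm built from that solution. In dimensions $d\ge2$, the bound $-2/p'$ is the best one valid for all $m$. The characterization holds for every sub-Markovian generator in place of the Laplacian, with constants independent of the generator. In the same generality, the maximal function of the nonlinear semigroup is of weak type $(1,1)$. For the Laplacian we also characterize Triebel--Lizorkin spaces.
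\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper develops a Littlewood--Paley theory in which a distribution is extended to the upper half-space by a nonlinear diffusion. The model is the thermic description of Besov spaces, see Triebel \cite{Triebel} and Ullrich \cite{Ullrich}. In the form obtained by Auscher, Bechtel and Haardt \cite{ABH}, it says that for $\beta<0$
\begin{align*}
 f\in\dot\B^\beta_{p,q}(\IR^d)\quad\Longleftrightarrow\quad (e^{\rho^2\Delta}f)(x)\in\Z^{p,q,r}_\beta .
\end{align*}
Such a statement identifies exactly which initial data belong to a given class of solutions. Auscher and Bechtel \cite{AB} use it to solve semilinear equations with rough coefficients and Besov data, by perturbing the linear flow. There is no linear flow to perturb in the equation
\begin{align}\label{eq:pme}
 \partial_tu=\Delta(|u|^{m-1}u),\qquad u(0)=f,
\end{align}
which is the porous medium equation if $m>1$ and the fast diffusion equation if $0<m<1$.

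Initial traces of \emph{non-negative} solutions of \eqref{eq:pme} are measures. They were studied by Aronson and Caffarelli \cite{AC}, B\'enilan, Crandall and Pierre \cite{BCP}, Dahlberg and Kenig \cite{DK}, and Herrero and Pierre \cite{HP}; see \cite{GMPS} for a recent extension. For data that change sign, this theory imposes conditions on $|f|$, so it does not see cancellation. Cancellation is seen by Brezis' theory in $\dot{\mathrm H}^{-1}$ \cite{Brezis}, which rests on the energy identity
\begin{align}\label{eq:energy}
 \|f\|_{\dot{\mathrm H}^{-1}}^2=2\int_0^\infty\!\!\int_{\IR^d}|u|^{m+1}\,\d x\,\d t,
\end{align}
and by the dual equation for $\Delta^{-1}u$, see \cite{BHV}. We know of no two-sided estimate of this kind on a scale of spaces of distributions. This leads to our main question.
\begin{itemize}
 \item \textit{Does the nonlinear flow \eqref{eq:pme} characterize the homogeneous Besov spaces of negative smoothness?}
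\end{itemize}

The first difficulty is that time no longer determines a length scale. At time $t$ the solution lives on the scale $\rho$ given by $\rho^2=t|u|^{m-1}$, which depends on the solution and varies from point to point. We therefore define the extension by
\begin{align*}
 \cE u(\rho,x)\coloneqq\sup_{t>0}\,\min\Big\{|u(t,x)|,\ \frac t{\rho^2}\,|u(t,x)|^m\Big\}.
\end{align*}
Let $m\neq1$, $1<p\le\infty$, $0<q\le\infty$ and $-2/p'<\beta<0$. Our main result, Theorem~\ref{thm:B}, says that $u\mapsto u(0)$ is a bijection from the solutions with $\cE u\in\Z^{p,q,p}_\beta$ onto $\dot\B^\beta_{p,q}(\IR^d)$, and that
\begin{align*}
 \|u(0)\|_{\dot\B^\beta_{p,q}}\simeq\|\cE u\|_{\Z^{p,q,p}_\beta}.
\end{align*}
No smallness or sign is assumed, and the very fast range $m\le(d-2)/d$ is included. For $p=q$ the right-hand side is a weighted Lebesgue norm of $u$. Two special cases are
\begin{align}
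 \|f\|^p_{\dot\B^{-2/p}_{p,p}}&\simeq\int_0^\infty\!\!\int_{\IR^d}|u|^{p+m-1}\,\d x\,\d t &&(2<p<\infty),\label{eq:Lr}\\
 \|f\|_{\dot\B^{-2\theta}_{\infty,\infty}}&\simeq\sup_{t>0}\,t^\theta\|u(t)\|_\infty^{1+\theta(m-1)} &&(0<\theta<1).\label{eq:decay}
\end{align}
The first extends \eqref{eq:energy} to all $p>2$. The second describes exactly the signed data for which a given smoothing rate holds. Theorem~\ref{thm:F} is the counterpart for Triebel--Lizorkin spaces. The restriction $\beta>-2/p'$ has no analogue for the heat equation, and Theorem~\ref{thm:sharp} shows that $-2/p'$ is the best bound valid for all $m$.

\subsection{Relation to and consequences for Markov semigroups}
Stein \cite{Stein} showed that much of linear Littlewood--Paley theory needs only a symmetric diffusion semigroup. This suggests a second question.
\begin{itemize}
 \item \textit{Which properties of the Laplacian does the nonlinear theory need?}
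\end{itemize}
The answer is: only the sub-Markov property. We prove Theorem~\ref{thm:B} for
\begin{align}\label{eq:L}
 \partial_tu+L(|u|^{m-1}u)=0
\end{align}
and the Besov spaces of $L$, with constants that do not depend on $L$. Symmetry, locality, analyticity and kernel bounds are not required. This covers fractional Laplacians, divergence form operators with real measurable coefficients, Dirichlet Laplacians of arbitrary open sets, and Laplacians on manifolds and graphs. Bonforte and Endal \cite{BE} compared linear and nonlinear smoothing effects for symmetric operators and $m>1$, at the level of estimates between Lebesgue spaces. The general form of \eqref{eq:decay} compares the nonlinear flow with the resolvent for each individual datum.

In the same generality, Theorem~\ref{thm:max} gives
\begin{align*}
 \big\|\sup_{t>0}|u(t)|\big\|_{\L^{1,\infty}}\le C_m\|f\|_1\qquad(m\neq1).
\end{align*}
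Stein's maximal theorem for linear semigroups needs $p>1$, and the Hopf--Dunford--Schwartz theorem concerns time averages. Both of our general theorems are false for $m=1$, as $L=\partial_x$ shows.

\subsection{Roadmap and methods}
The results are stated in Section~\ref{sec:char}. The proofs have three ingredients.

\subsubsection*{A maximal function built from barriers}
In Section~\ref{sec:barriers} we measure $f$ by the size of the least $\omega\ge0$ with $f-L\omega\le\lambda$. This gives a sublinear operator $\Lambda_h$, which takes over the role that the Peetre maximal function has in \cite{Ullrich,ABH}. The construction of $\omega$ is classical partial balayage. Its use for weak type estimates is taken from Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{SS,BSD}.

\subsubsection*{A pointwise estimate for the flow}
The main new step is Proposition~\ref{prop:key} in Section~\ref{sec:flow}. It bounds $t|u(t,x)|^m$ by the values of two barriers at the same point $x$. It is a pointwise relative of the regularizing effect of B\'enilan and Crandall \cite{BC}, see also \cite{CP}. Their scaling argument compares with the zero solution. We need to compare with barriers, and we use a maximum principle for the implicit Euler scheme instead.

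\subsubsection*{From pointwise estimates to norms}
In Section~\ref{sec:proofs} we show that the nonlinear extension and the resolvent extension control each other through a maximal operator. The truncation arguments there are in the spirit of nonlinear interpolation \cite{Tartar}. Section~\ref{sec:sharp} contains the counterexample.

\subsection{Notation}
Functions are real-valued. Relations between them hold almost everywhere, and suprema over $t>0$ are essential suprema of families of functions. We fix $m\in(0,\infty)\setminus\{1\}$ and write
\begin{align*}
 \phi(s)=|s|^{m-1}s,\qquad\beta=-2\theta,\qquad\kappa=1+\theta(m-1),\qquad\ID=\{2^n:n\in\mathbb Z\}.
\end{align*}
The norms of $\ell^q(\L^p)$ and $\L^p(\ell^q)$ refer to sequences indexed by $h\in\ID$. We denote by $p'$ the conjugate exponent, by $g^\nu$ the truncation of $g$ at the heights $\pm\nu$, and by $M$ the uncentered Hardy--Littlewood maximal operator.

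\section{Characterization of Besov--Triebel--Lizorkin spaces by nonlinear diffusion}
\label{sec:char}

\noindent We first introduce the spaces and the notion of solution. Throughout, $(\Omega,\mu)$ is $\sigma$-finite and $-L$ generates a strongly continuous semigroup of positive contractions on $\L^1(\Omega)$ that preserves the inequality $g\le1$.

The resolvents $R_h=(1+hL)^{-1}$ extend by monotone limits to all measurable $g\colon\Omega\to[0,\infty]$, and then by linearity to $\Sigma\coloneqq\L^1+\L^\infty$. They obey Fatou's lemma and dominated convergence. In particular, they are weak$^*$ continuous on $\L^\infty$. They also satisfy
\begin{align}\label{eq:res}
 hR_h-kR_k=(h-k)R_hR_k .
\end{align}
For $g\in\Sigma$ we have $R_kg\to g$ locally in measure as $k\to0$. Indeed, this is clear in $\L^1$, and for $0\le g\le1$ it follows from $R_k(g\ind_E)\le R_kg\le1-R_k((1-g)\ind_E)$ with $\mu(E)<\infty$. Together with \eqref{eq:res}, this shows that $R_1$ is injective on $\Sigma$.

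Our space of distributions is the extrapolation space $\Sigma_{-1}=(1+L)\Sigma\supset\Sigma$, normed by $\|R_1f\|_\Sigma$. Each $R_h$ maps $\Sigma_{-1}$ isomorphically onto $\Sigma$, and
\begin{align}\label{eq:RL}
 hR_hLw=w-R_hw\qquad(w\in\Sigma).
\end{align}
We put $\cD=\{w\in\L^\infty:Lw\in\L^\infty\}$. By \eqref{eq:RL}, the graph of $L$ over $\cD$ is weak$^*$ closed. For $f\in\Sigma_{-1}$ let
\begin{align*}
 \|f\|_\X\coloneqq\inf\{\|e\|_1+\|w\|_\infty:f=e+Lw\}\in[0,\infty].
\end{align*}
The elements of finite norm form a Banach space $\X$ that embeds continuously into $\Sigma_{-1}$.

\begin{definition}
For $0<\theta<1$, $1<p\le\infty$ and $0<q\le\infty$, the space $\dot\B^{-2\theta}_{p,q}(L)$ consists of all $f\in\Sigma_{-1}$ for which $\|h^\theta R_hf\|_{\ell^q(\L^p)}$ is finite.
\end{definition}

\begin{remark}\label{rem:classical}
For $L=-\Delta$ on $\IR^d$ this is $\dot\B^{-2\theta}_{p,q}(\IR^d)$, realized in $\cS'$ as in \cite{ABH}. Likewise, $\|h^\theta R_hf\|_{\L^p(\ell^q)}$ defines $\dot\F^{-2\theta}_{p,q}(\IR^d)$ if $1<p<\infty$ and $1<q\le\infty$. To recall why, let $\Delta_j$ be the Littlewood--Paley blocks. The kernel of $R_h\Delta_j$ is bounded by a multiple of $\min\{1,(4^jh)^{-1}\}2^{jd}(1+2^j|x|)^{-d-1}$, and $\Delta_j=\Delta_j(1-4^{-j}\Delta)R_{4^{-j}}$. Now apply Young's inequality or the Fefferman--Stein inequality \cite{FS}.
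\end{remark}

For data in $\L^1$, equation \eqref{eq:L} has a mild solution $S_tg$, the limit of the implicit Euler scheme \cite{CL,CP}. Proposition~\ref{prop:S} extends $S_t$ to $\Sigma$ in the only way that is continuous under dominated convergence.

\begin{definition}
A \emph{solution} of \eqref{eq:L} is a family $(u(t))_{t>0}$ in $\Sigma$ with $u(t+s)=S_tu(s)$ for all $s,t>0$. It has the \emph{trace} $f\in\Sigma_{-1}$ if $\|u(t)-f\|_\X\to0$ as $t\to0$. For $h>0$ we set
\begin{align*}
 \cE_hu\coloneqq\sup_{t>0}\min\Big\{|u(t)|,\frac th|u(t)|^m\Big\},\qquad\cE_0u\coloneqq\sup_{t>0}|u(t)|.
\end{align*}
\end{definition}

\begin{theorem}[Characterization of Besov spaces]\label{thm:B}
Let $1<p\le\infty$, $0<q\le\infty$ and $0<\theta<1/p'$.
\begin{enumerate}
 \item Every $f\in\dot\B^{-2\theta}_{p,q}(L)$ is the trace of exactly one solution.
 \item A solution $u$ has a trace $f\in\dot\B^{-2\theta}_{p,q}(L)$ if and only if $(h^\theta\cE_hu)\in\ell^q(\L^p)$. In this case
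 \begin{align*}
  \|f\|_{\dot\B^{-2\theta}_{p,q}(L)}\simeq\|h^\theta\cE_hu\|_{\ell^q(\L^p)}.
 \end{align*}
 \item Every solution satisfies, with the usual modification if $p=\infty$,
 \begin{align*}
  \|h^\theta\cE_hu\|_{\ell^p(\L^p)}\simeq\Big(\int_0^\infty\!\!\int_\Omega\big(t^\theta|u|^\kappa\big)^p\,\d\mu\,\frac{\d t}t\Big)^{\frac1p}.
 \end{align*}
\end{enumerate}
The implicit constants depend only on $m,p,q,\theta$.
\end{theorem}

Formula \eqref{eq:Lr} is the case $\theta=1/p$, and \eqref{eq:decay} is the case $p=\infty$.

\begin{remark}
We explain how to read the theorem for $L=-\Delta$.
\begin{itemize}
 \item We have $\cE u(\rho,\cdot)=\cE_{\rho^2}u$, which decreases in $\rho$. By Fubini's theorem, $\|h^\theta\cE_hu\|_{\ell^q(\L^p)}$ is therefore equivalent to the norm of $\cE u$ in the space $\Z^{p,q,p}_\beta$ of \cite{ABH}.
 \item Convergence in $\X$ implies convergence in $\cS'$. So for solutions with finite $\Z$-norm, the trace is the distributional one.
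 \item Let $m>1$. By the uniqueness theorem of \cite{BCP}, every distributional solution that is continuous with values in $\L^1_{\mathrm{loc}}$ and bounded on each set $\{t\ge s\}$, $s>0$, is a solution in our sense.
\end{itemize}
\end{remark}

\begin{theorem}[Characterization of Triebel--Lizorkin spaces]\label{thm:F}
Let $L=-\Delta$ on $\IR^d$, $1<p<\infty$, $1<q\le\infty$ and $0<\theta<\min\{1/p',1/q'\}$. Every $f\in\dot\F^{-2\theta}_{p,q}(\IR^d)$ is the trace of exactly one solution $u$, and
\begin{align*}
 \|f\|_{\dot\F^{-2\theta}_{p,q}}\simeq\|h^\theta\cE_hu\|_{\L^p(\ell^q)}\simeq\Big\|\Big(\int_0^\infty\big(t^\theta|u(t)|^\kappa\big)^q\,\frac{\d t}t\Big)^{\frac1q}\Big\|_p .
\end{align*}
Conversely, every solution for which one of the last two quantities is finite has a trace in $\dot\F^{-2\theta}_{p,q}(\IR^d)$.
\end{theorem}

\begin{theorem}[Maximal theorem]\label{thm:max}
There is a constant $C_m$, depending only on $m$, such that
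\begin{align*}
 \lambda\,\mu\Big\{\sup_{t>0}|S_tg|>\lambda\Big\}\le C_m\|g\|_1\qquad(g\in\L^1,\ \lambda>0).
\end{align*}
Moreover, $\|\sup_{t>0}|S_tg|\|_p\le C_{m,p}\|g\|_p$ for $1<p\le\infty$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $L=-\Delta$ on $\IR^d$ with $d\ge2$. Let $1<p<\infty$, $0<q\le\infty$ and $1/p'<\theta<1$. If $m$ is so small that $p\kappa<1-m$, then there is no constant $C$ such that
\begin{align*}
 \sup_{h\in\ID}h^\theta\|\cE_hu\|_p\le C\|f\|_{\dot\B^{-2\theta}_{p,q}},\qquad u(t)=S_tf,
\end{align*}
holds for all $f\in\Delta\mathrm C_c^\infty(\IR^d)$.
\end{theorem}

The last hypothesis holds for all small $m$, because $p\kappa\to p(1-\theta)<1$ as $m\to0$.

\section{Barriers and their maximal functions}
\label{sec:barriers}

\noindent This section concerns only the linear operator $L$. We use the following result of Brezis and Strauss \cite[Thm.~1, Props.~4 and~5]{BS}, here and in the next section.

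\begin{proposition}\label{prop:BS}
Let $\tau,\eps>0$ and let $\mathfrak b$ be a maximal monotone graph in $\IR^2$ with $0\in\mathfrak b(0)$. For each $g\in\L^1$ there are unique $u\in\L^1$ and $w$ in the $\L^1$-domain of $L$ such that
\begin{align*}
 u+\tau(L+\eps)w=g,\qquad u\in\mathfrak b(w).
\end{align*}
Moreover, $\|u\|_r\le\|g\|_r$ for $1\le r\le\infty$, and $\|(u-\tilde u)_+\|_1\le\|(g-\tilde g)_+\|_1$ for two data $g,\tilde g$.
\end{proposition}

\subsection{Definitions and basic properties}

\begin{definition}
Let $f$ be an element of $\Sigma_{-1}$ or a non-negative measurable function, and let $\lambda\ge0$. A measurable $\omega\colon\Omega\to[0,\infty]$ is a \emph{$\lambda$-barrier} for $f$ if
\begin{align}\label{eq:barrier}
 kR_kf+R_k\omega\le\omega+k\lambda\qquad\text{for all }k>0.
\end{align}
\end{definition}

By \eqref{eq:RL}, this is a weak form of $f-L\omega\le\lambda$. The triples $(f,\omega,\lambda)$ satisfying \eqref{eq:barrier} form a convex cone. It contains $(0,c,0)$ for constants $c\ge0$, and $(g,0,\lambda)$ for $g\in\Sigma$ with $g\le\lambda$. The $\lambda$-barriers for $f$ include $\omega=\infty$ and are stable under countable infima. Hence there is a least one, $\omega_\lambda[f]$, and it decreases in $\lambda$. By Fatou's lemma,
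\begin{align}\label{eq:fatou}
 \omega_\lambda[g]\le\liminf_n\omega_\lambda[g_n]\qquad\text{if }0\le g_n\uparrow g.
\end{align}
For $f\in\Sigma_{-1}$, $h\ge0$, measurable $g$ and $1<r<\infty$, define pointwise
\begin{align*}
 \Lambda_hf&\coloneqq\inf\big\{\lambda\in\mathbb Q_{>0}:\omega_\lambda[f]\le h\lambda\text{ and }\omega_\lambda[-f]\le h\lambda\big\},\\
 \cM g&\coloneqq\inf\big\{\lambda\in\mathbb Q_{>0}:\omega_\lambda[|g|]=0\big\},\qquad\cM_rg\coloneqq(\cM|g|^r)^{1/r}.
\end{align*}
The cone property shows that $\Lambda_h$ and $\cM$ are sublinear, that $\cM g$ is monotone in $|g|$, and that $\Lambda_hg\le\cM g\le\|g\|_\infty$ for $g\in\Sigma$. By \eqref{eq:fatou}, $\cM$ is countably subadditive. Finally,
\begin{align*}
 R_h|g|\le\cM g\le\cM_rg,
\end{align*}
by \eqref{eq:barrier} and by Young's inequality $|g|\le a/r'+a^{1-r}|g|^r/r$ for $a>0$.

\begin{lemma}\label{lem:M}
We have $\lambda\,\mu\{\cM g>\lambda\}\le\|g\|_1$. Hence $\cM$ is bounded on $\L^p$ for $1<p\le\infty$, with a norm depending only on $p$. If $L=-\Delta$ on $\IR^d$, then $\cM g\le C_dMg$.
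\end{lemma}

\begin{proof}
By \eqref{eq:fatou} we may assume $0\le g\in\L^1$. Apply Proposition~\ref{prop:BS} with $\tau=1$ and $\mathfrak b=\lambda\sgn$. The solution satisfies $0\le u_\eps\le\lambda$. Therefore $w_\eps\ge0$ and $\lambda\,\mu\{w_\eps>0\}\le\|g\|_1$. Applying $kR_k$ to the equation gives
\begin{align*}
 kR_kg+(1-k\eps)R_kw_\eps\le w_\eps+k\lambda.
\end{align*}
By Fatou's lemma, $\omega=\liminf_nw_{1/n}$ is a $\lambda$-barrier for $g$ with $\lambda\,\mu\{\omega>0\}\le\|g\|_1$. This is the weak type bound, and Marcinkiewicz interpolation gives the $\L^p$ bound.

Now let $L=-\Delta$. Decompose $O=\{Mg>\lambda\}$ into Whitney cubes $Q$, so that $\int_Qg\lesssim\lambda|Q|$. Let $K_\rho\ge0$ be the radial function supported in $\overline{B(0,\rho)}$ with $-\Delta K_\rho=\delta_0-|B(0,\rho)|^{-1}\ind_{B(0,\rho)}$. Then $\omega_Q=K_{\ell(Q)/10}*(g\ind_Q)$ vanishes outside $\frac65Q\subset O$, and
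\begin{align*}
 g\ind_Q+\Delta\omega_Q\lesssim\lambda\ind_{\frac65Q}.
\end{align*}
The cubes $\frac65Q$ have bounded overlap, and $g\le\lambda$ outside $O$. Summing over finitely many cubes and using \eqref{eq:fatou}, we get $\omega_{C_d\lambda}[g]=0$ outside $O$.
\end{proof}

\subsection{A comparison principle}

\begin{lemma}\label{lem:comp}
Let $\omega$ be a $\lambda$-barrier for $g\in\L^\infty$, and let $w\in\cD$. If there is $\delta>0$ such that $g-Lw\ge\lambda+\delta$ on $\{w>\omega\}$, then $w\le\omega$.
\end{lemma}

\begin{proof}
Put $y=(w-\omega)_+\in\L^\infty$ and $E=\{y>0\}$. On $E$ both $\omega$ and $R_k\omega$ are finite, and $y-R_ky\le(w-R_kw)-(\omega-R_k\omega)$. Outside $E$ we have $y-R_ky\le0$. By \eqref{eq:RL} and \eqref{eq:barrier},
\begin{align*}
 R_kLy\le\ind_E\big(R_k(Lw-g)+\lambda\big).
\end{align*}
Apply $hR_h$, which turns the left-hand side into $R_k(y-R_hy)$. Letting $k\to0$ in the weak$^*$ topology yields $y\le R_h(y-h\delta\ind_E)$. The right-hand side is non-positive once $h\delta\ge\|y\|_\infty$.
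\end{proof}

\subsection{Control by the resolvent}
The exponent $1/r'$ in the next lemma is the origin of the condition $\theta<1/p'$.

\begin{lemma}\label{lem:linear}
Let $f\in\Sigma_{-1}$ and $1<r<\infty$. For all $h,k\in\ID$ we have
\begin{align*}
 \Lambda_h(R_kf)\le5A_h,\qquad\text{where}\quad A_h\coloneqq\sum_{l\in\ID}\min\{1,l/h\}^{1/r'}\cM_r(R_lf).
\end{align*}
\end{lemma}

\begin{proof}
\step{Step 1: We show $\Lambda_h(g-R_kg)\le4(k/h)^{1/r'}\cM_rg$ for $g\in\Sigma$ and $k\le h$.}
Write $g-R_kg=Lz$ with $z=kR_kg$. Fix $a>0$ and put
\begin{align*}
 \nu=a(h/k)^{1/r},\qquad\lambda=a^r\nu^{1-r}=\nu k/h,\qquad\omega=\omega_\lambda[(|g|-\nu)_+].
\end{align*}
Since $(|g|-\nu)_+\le\nu^{1-r}|g|^r$, we have $\omega=0$ on $\{\cM_rg<a\}$. By \eqref{eq:barrier} and $\lambda\le\nu$, we have $|z|\le\omega+2k\nu$ and $R_l\omega\le\omega+l\lambda$ for all $l>0$. It follows from \eqref{eq:RL} that the non-negative functions $\omega+2k\nu\pm z$ are $\lambda$-barriers for $\pm Lz$. On $\{\cM_rg<a\}$ they are at most $4k\nu=4h\lambda$. Hence $\Lambda_h(Lz)\le4\lambda=4a(k/h)^{1/r'}$ on this set. Now let $a$ run through the rationals.

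\step{Step 2: Conclusion.}
If $k\ge h$, use $\Lambda_h(R_kf)\le\cM_r(R_kf)$. If $k<h$, then \eqref{eq:res} gives
\begin{align}\label{eq:tele}
 R_kf=R_hf+\sum_{l\in\ID,\ k<l\le h}(1-R_{l/2})R_lf,
\end{align}
and we apply Step~1 to each term of the sum.
\end{proof}

\section{The nonlinear semigroup}
\label{sec:flow}

\noindent We first construct $S_t$ on $\Sigma$. The construction uses standard tools, but we include it because we need bounded data that are not integrable. Then we prove the pointwise estimate.

\subsection{Construction}

\begin{lemma}\label{lem:J}
For $g\in\L^\infty$ and $\tau>0$ there is a unique $u\eqqcolon J_\tau g$ with $\phi(u)\in\cD$ and $u+\tau L\phi(u)=g$. The map $J_\tau$ is odd, order preserving, and continuous under bounded a.e.\ convergence. It satisfies $\|J_\tau g\|_r\le\|g\|_r$ for $1\le r\le\infty$ and $\|J_\tau g-J_\tau\tilde g\|_1\le\|g-\tilde g\|_1$.
\end{lemma}

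\begin{proof}
Let $u,\tilde u$ be solutions for $g,\tilde g$. Put $\lambda=\|(g-\tilde g)_+\|_\infty$ and $w=\tau(\phi(u)-\phi(\tilde u))$. Let $\varpi$ be the modulus of continuity of $\phi$ on a bounded interval containing the values of $u$ and $\tilde u$. Any constant $c>\tau\varpi(\lambda)$ is a $\lambda$-barrier for $g-\tilde g$. On $\{w>c\}$ we have $g-\tilde g-Lw=u-\tilde u\ge\lambda+\delta$ for some $\delta>0$. Lemma~\ref{lem:comp} gives
\begin{align}\label{eq:mod}
 \phi(u)-\phi(\tilde u)\le\varpi\big(\|(g-\tilde g)_+\|_\infty\big).
\end{align}
This proves uniqueness, oddness and preservation of order.

For $g\in\L^1\cap\L^\infty$, take $u_\eps$ from Proposition~\ref{prop:BS} with $\mathfrak b=\phi^{-1}$. It solves our equation for the datum $g-\tau\eps\phi(u_\eps)$. By \eqref{eq:mod}, $u_\eps$ converges uniformly as $\eps\to0$, and the limit is $J_\tau g$.

Bounded monotone limits of solutions are solutions, because $L$ is weak$^*$ closed. Choose sets $\Omega_n\uparrow\Omega$ of finite measure. For general $g\in\L^\infty$ we obtain $J_\tau g$ from the data $g_+\ind_{\Omega_n}-g_-\ind_{\Omega_l}$ by two monotone limits. If $g_n\to g$ boundedly a.e., we squeeze $g_n$ between $\inf_{j\ge n}g_j$ and $\sup_{j\ge n}g_j$ to get $J_\tau g_n\to J_\tau g$. The norm bounds follow from Proposition~\ref{prop:BS} by Fatou's lemma, first for integrable data and then along $g\ind_{\Omega_n}$.
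\end{proof}

For $g\in\L^\infty$, the implicit Euler scheme is
\begin{align}\label{eq:euler}
 u_n=J_\tau^ng,\qquad z_n=\tau\sum_{j=1}^n\phi(u_j)\in\cD,\qquad\text{so that}\quad u_n=g-Lz_n .
\end{align}
We recall the theorem of Crandall and Liggett \cite{CL}. Let $B$ be an accretive operator in a Banach space such that the closure of the range of $1+\tau B$ contains $D(B)$ for all $\tau>0$. Then $(1+\frac tn\overline B)^{-n}x$ converges for $x\in\overline{D(B)}$ and defines a contraction semigroup. For $x\in D(B)$ the error is at most $2tn^{-1/2}\|Bx\|$.

\begin{proposition}\label{prop:S}
There is a semigroup $(S_t)$ of odd, order preserving maps on $\Sigma$ with the following properties.
\begin{enumerate}
 \item For $g\in\L^\infty$ we have $\|S_tg\|_\infty\le\|g\|_\infty$ and $S_tg=g-Lz(t)$, where $z(t)=\int_0^t\phi(S_sg)\,\d s$. With $\tau=t/n$ in \eqref{eq:euler}, $z_n\to z(t)$ uniformly and $u_n\to S_tg$ weak$^*$.
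 \item If $g_l\to g$ a.e.\ and $|g_l|\le G\in\Sigma$, then $S_tg_l\to S_tg$ a.e.
 \item $\|S_tg-S_t\tilde g\|_1\le\|g-\tilde g\|_1$ and $\|S_tg-S_t\tilde g\|_\X\le\|g-\tilde g\|_\X$.
 \item $\|S_tg-g\|_\X\le2\|(|g|-\nu)_+\|_1+t\nu^m$ for all $\nu>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1: Bounded data.}
Fix $g\in\L^\infty$ and define $Bz=-\phi(g-Lz)$ on $\cD$. Given $z,\tilde z\in\cD$, let $c>\|z-\tilde z+\tau(Bz-B\tilde z)\|_\infty$. On $\{z-\tilde z>c\}$ the function $\phi(g-Lz)-\phi(g-L\tilde z)$ has a positive lower bound, and hence so has $-L(z-\tilde z)$. Lemma~\ref{lem:comp} gives $z-\tilde z\le c$. Thus $B$ is accretive in $\L^\infty$. For $y\in\cD$, the equation $z+\tau Bz=y$ is solved by $z=y+\tau\phi(J_\tau(g-Ly))$. So $B$ generates a contraction semigroup $T_t$, and $z(t)\coloneqq T_t0$ satisfies
\begin{align}\label{eq:rate}
 \|z_n-z(t)\|_\infty\le2tn^{-1/2}\|g\|_\infty^m .
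\end{align}
The $u_n$ are bounded and $L$ is weak$^*$ closed. Hence $z(t)\in\cD$ and $u_n\to S_tg\coloneqq g-Lz(t)$ weak$^*$. Oddness, order preservation, the $\L^\infty$ bound and the $\L^1$ contraction pass to this limit.

For $w\in\cD$, a translation of the variable $z$ shows that $S_t(g-Lw)=g-LT_tw$. The choice $w=z(s)$ gives the semigroup law. We also obtain
\begin{align}\label{eq:pot}
 S_tg-S_t(g-Lw)=L(T_tw-T_t0),\qquad\|T_tw-T_t0\|_\infty\le\|w\|_\infty .
\end{align}
Let $g_l\to g$ boundedly a.e. By Lemma~\ref{lem:J} and \eqref{eq:rate}, the corresponding functions $z(t)$ converge boundedly a.e., so $S_tg_l\to S_tg$ weak$^*$. For monotone sequences this convergence holds a.e., and by squeezing it does so in general.

\step{Step 2: The formula for $z$.}
Let $g\in\L^1\cap\L^\infty$. As $\tau\to0$ we have $J_\tau g\to g$ weak$^*$, because $\tau\phi(J_\tau g)\to0$ uniformly. The norm bounds in Lemma~\ref{lem:J} upgrade this to convergence in $\L^2$, and then in $\L^1$. So the Crandall--Liggett theorem also applies to $u\mapsto L\phi(u)$ on the closed subset $\{|u|\le\|g\|_\infty\}$ of $\L^1$. The Euler scheme therefore converges in $\L^1$, which means that $S_tg$ is the mild solution. Passing to the limit in \eqref{eq:euler} gives $z(t)=\int_0^t\phi(S_sg)\,\d s$. This formula and the joint measurability of $S_tg$ extend to $g\in\L^\infty$ by Step~1.

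\step{Step 3: Data in $\Sigma$.}
For $g\in\Sigma$ we have $\|g-g^\nu\|_1\to0$ as $\nu\to\infty$. We define $S_tg$ by requiring $\|S_tg-S_tg^\nu\|_1\to0$. The semigroup law, oddness, order preservation and the $\L^1$ contraction persist. So does (2), because $\|g_l-g_l^\nu\|_1\le\|(G-\nu)_+\|_1$ uniformly in $l$. Property (4) follows by comparing $g$ with $g^\nu$ and using (1).

It remains to prove the contraction in $\X$. Let $g-\tilde g=e+Lw$. By the $\L^1$ contraction we may assume $e=0$. Put $\tilde g_k=\tilde g^{1/k}$ and $g_k=\tilde g_k+R_k(g-\tilde g)$. These functions are bounded, and $g_k-\tilde g_k=LR_kw$ with $R_kw\in\cD$. By \eqref{eq:pot}, $S_tg_k-S_t\tilde g_k=Lw_k$ with $\|w_k\|_\infty\le\|w\|_\infty$. Along a subsequence $k\to0$, the data converge a.e.\ to $g$ and $\tilde g$ with a majorant in $\Sigma$. By (2) and \eqref{eq:RL}, any weak$^*$ cluster point $w'$ of these $w_k$ satisfies $S_tg-S_t\tilde g=Lw'$.
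\end{proof}

\subsection{The pointwise estimate}

\begin{proposition}\label{prop:key}
Let $g\in\L^\infty$ and $\lambda>0$, and let $\omega_\pm$ be $\lambda$-barriers for $\pm g$. Then, for all $t>0$,
\begin{align}
 \pm z(t)&\le\omega_\pm+t\lambda^m,\label{eq:z}\\
 t|S_tg|^m&\le C_m\big(\omega_++\omega_-+t\lambda^m\big).\label{eq:key}
\end{align}
\end{proposition}

\begin{proof}
We work with the scheme \eqref{eq:euler}.

\step{Step 1: We show $\pm z_n\le\omega_\pm+n\tau\lambda^m$.}
By symmetry it suffices to treat the upper sign. The claim holds for $n=0$. Assume it for $n-1$ and let $\eta>0$. On $\{z_n>\omega_++n\tau\lambda^m+\eta\}$ we have $\tau\phi(u_n)=z_n-z_{n-1}>\tau\lambda^m+\eta$. Hence $g-Lz_n=u_n\ge\lambda+\delta$ there, for some $\delta>0$. By Lemma~\ref{lem:comp} this set is null. This proves the claim, and \eqref{eq:z} follows.

\step{Step 2: An auxiliary sequence.}
Put $\sigma=\sgn(m-1)$ and $c=|m-1|/2$, and define
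\begin{align*}
 w_n\coloneqq\sigma z_n+cn\tau\phi(u_n)\in\cD .
\end{align*}
Since $\tau L\phi(u_n)=u_{n-1}-u_n$, we have
\begin{align}
 \sigma g-Lw_n&=\sigma u_n+cn(u_n-u_{n-1}),\label{eq:w1}\\
 w_n-w_{n-1}&=\tau(cn+\sigma)\phi(u_n)-\tau c(n-1)\phi(u_{n-1}).\label{eq:w2}
\end{align}
As $n\to\infty$,
\begin{align*}
 \xi_n\coloneqq\sigma+cn\Big(1-\Big(\frac{cn+\sigma}{cn-c}\Big)^{\frac1m}\Big)\longrightarrow\sigma-\frac{\sigma+c}m=\frac cm>0 .
\end{align*}
This is where $m\neq1$ is essential. Choose $n_0=n_0(m)\ge1$ such that $cn+\sigma>0$ and $\xi_n\ge c/(2m)$ for $n>n_0$. Set $b=1+c(4m/c)^m$ and $\eta=(1+c)n_0\tau\|g\|^m_\infty$.

\step{Step 3: We show $w_n\le\omega_\sigma+bn\tau\lambda^m+\eta$.}
For $n\le n_0$ this holds because $|w_n|\le\eta$. Let $n>n_0$, assume the claim for $n-1$, and let $E$ be the set where it fails for $n$.

On $E$, the bound for $\sigma z_n$ from Step~1 forces $c\phi(u_n)>(b-1)\lambda^m$, that is, $u_n>4m\lambda/c$. The induction hypothesis gives $w_n>w_{n-1}$ on $E$. By \eqref{eq:w2} this means
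\begin{align*}
 u_{n-1}<\Big(\frac{cn+\sigma}{cn-c}\Big)^{\frac1m}u_n .
\end{align*}
Inserting this into \eqref{eq:w1}, we find $\sigma g-Lw_n\ge\xi_nu_n\ge2\lambda$ on $E$. But $\omega_\sigma+bn\tau\lambda^m+\eta$ is a $\lambda$-barrier for $\sigma g$. So $E$ is null by Lemma~\ref{lem:comp}.

\step{Step 4: Conclusion.}
Take $\tau=t/n$. Steps~1 and~3 give
\begin{align*}
 ct\phi(u_n)=w_n-\sigma z_n\le\omega_++\omega_-+(b+1)t\lambda^m+\eta .
\end{align*}
Replacing $g$ by $-g$ gives the same bound for $-ct\phi(u_n)$. We have thus bounded $|u_n|$ pointwise, and such bounds pass to weak$^*$ limits. Since $\eta\to0$ as $n\to\infty$, \eqref{eq:key} follows.
\end{proof}

\begin{corollary}\label{cor:upper}
If $g\in\Sigma$ and $u(t)=S_tg$, then $\cE_hu\le C_m\Lambda_hg$ for all $h\ge0$.
\end{corollary}

\begin{proof}
Let $g$ be bounded. On $\{\Lambda_hg<\lambda\}$, estimate \eqref{eq:key} reads $t|u|^m\le C(2h\lambda+t\lambda^m)$. So at each point of this set, either $|u|^m\le2C\lambda^m$ or $t|u|^m\le4Ch\lambda$. This is the claim. For $g\in\Sigma$, use $\Lambda_hg^\nu\le\Lambda_hg+\cM(g-g^\nu)$. For fixed $t$ and along a suitable sequence $\nu\to\infty$, we have $S_tg^\nu\to S_tg$ and, by Lemma~\ref{lem:M}, $\cM(g-g^\nu)\to0$ a.e.
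\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Corollary~\ref{cor:upper} with $h=0$ gives
\begin{align}\label{eq:max}
 \sup_{t>0}|S_tg|\le C_m\cM g\qquad(g\in\Sigma).
\end{align}
Now apply Lemma~\ref{lem:M}.
\end{proof}

\section{Proof of the characterizations}
\label{sec:proofs}

\noindent Corollary~\ref{cor:upper} and Lemma~\ref{lem:linear} control the solution by the datum. We now prove the opposite estimate and then pass to norms. The link between the two sides is the inclusion
\begin{align}\label{eq:level}
 \{|u(t)|>\nu\}\subset\{\cE_hu>\nu\}\qquad\text{whenever }h\le t\nu^{m-1}.
\end{align}

\subsection{Recovering the trace}

\begin{lemma}\label{lem:weak}
Let $1<p\le\infty$, $0<\theta<1$ and $t>0$. Suppose that $G\ge0$ satisfies $\|\min\{G,tG^m/h\}\|_p\le Kh^{-\theta}$ for all $h\in\ID$. Then
\begin{align*}
 \|G\|_{\L^{p\kappa,\infty}}^\kappa\le2Kt^{-\theta},
\end{align*}
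where $\L^{\infty,\infty}=\L^\infty$.
\end{lemma}

\begin{proof}
Given $\nu>0$, choose $h\in\ID$ with $h\le t\nu^{m-1}<2h$. The minimum exceeds $\nu$ on $\{G>\nu\}$. Hence $\nu\|\ind_{\{G>\nu\}}\|_p\le2K(t\nu^{m-1})^{-\theta}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $1<p\le\infty$ and $0<\theta<1/p'$. Every solution with $\sup_{h\in\ID}h^\theta\|\cE_hu\|_p<\infty$ has a trace.
\end{lemma}

\begin{proof}
Let $p<\infty$. The assumption on $\theta$ is equivalent to $p\kappa-1>m\theta p$. For $t\le t'\le2t$, Proposition~\ref{prop:S}(4) and Lemma~\ref{lem:weak} give
\begin{align*}
 \|u(t')-u(t)\|_\X\lesssim t^{-\theta p}\nu^{1-p\kappa}+t\nu^m .
\end{align*}
Choose $\nu=t^{-a}$ with $\theta p/(p\kappa-1)<a<1/m$. Then both terms are positive powers of $t$. If $p=\infty$, take $\nu=\|u(t)\|_\infty\lesssim t^{-\theta/\kappa}$ and note that $m\theta<\kappa$. In both cases, summation over dyadic times shows that $u(t)-u(1)$ is Cauchy in $\X$ as $t\to0$.
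\end{proof}

\begin{proposition}\label{prop:lower}
Let $u$ be a solution with trace $f$. Let $1<r<\infty$ and $0<\gamma<1/r'$. Then, for $h\in\ID$,
\begin{align*}
 |R_hf|\le C_{m,r,\gamma}\,G_h,\qquad\text{where}\quad G_h\coloneqq\sup_{j\ge0}2^{-j\gamma}\cM_r(\cE_{2^{-j}h}u).
\end{align*}
\end{proposition}

\begin{proof}
\step{Step 1: One time step.}
Let $g\in\Sigma$ and $t,\nu,\alpha>0$. We claim that
\begin{align}\label{eq:onestep}
 |R_h(g-S_tg)|\le\alpha+\frac{2t}h(\nu+\alpha)^m\qquad\text{on }\big\{\cM(|g|-\nu)_+<\alpha\big\}.
\end{align}
By truncation we may assume that $g$ is bounded. The function $\omega=\omega_\alpha[(|g|-\nu)_+]$ is a $(\nu+\alpha)$-barrier for $g$ and for $-g$. So $|z(t)|\le\omega+t(\nu+\alpha)^m$ by \eqref{eq:z}. On the set in \eqref{eq:onestep} we have $\omega=0$ and $R_h\omega\le h\alpha$. The claim follows from $hR_h(g-S_tg)=z(t)-R_hz(t)$.

\step{Step 2: Choice of times and heights.}
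Fix a rational $\lambda>0$. We work on the set $\{G_h<\lambda\}$. Since $\cE_ku$ decreases in $k$, we have there
\begin{align*}
 \cM_r(\cE_ku)\le2\lambda\max\{1,h/k\}^\gamma\qquad(k>0).
\end{align*}
Choose $\eps>0$ such that $\delta\coloneqq r-1-\gamma r(1+\eps)>0$. For $j\ge0$ put
\begin{align*}
 t_j=2^{-j}h\lambda^{1-m},\qquad y_j=2^{j/(m+\eps)} .
\end{align*}
Let $y\ge y_j$ and $k=t_j(\lambda y)^{m-1}$. Then $h/k=2^jy^{1-m}\le y^{1+\eps}$. By \eqref{eq:level},
\begin{align*}
 \cM\ind_{\{|u(t_j)|>\lambda y\}}\le(\lambda y)^{-r}\cM\big((\cE_ku)^r\big)\le2^ry^{-1-\delta}.
\end{align*}
Now use the inequality $(s-\nu)_+\le\sum_{i\ge0}2^i\nu\ind_{\{s>2^i\nu\}}$ and the countable subadditivity of $\cM$. We obtain
\begin{align}\label{eq:tails}
 \cM(|u(t_j)|-\lambda y_j)_+<C\lambda y_j^{-\delta}.
\end{align}

\step{Step 3: Conclusion.}
For $j=0$, \eqref{eq:tails} gives $|R_hu(t_0)|\lesssim\lambda$. For $j\ge1$ we have $u(t_{j-1})=S_{t_j}u(t_j)$, so \eqref{eq:onestep} and \eqref{eq:tails} give
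\begin{align*}
 |R_h(u(t_j)-u(t_{j-1}))|\lesssim\lambda y_j^{-\delta}+\frac{t_j}h(\lambda y_j)^m=\lambda\big(y_j^{-\delta}+y_j^{-\eps}\big).
\end{align*}
This is summable in $j$, and $R_hu(t_j)\to R_hf$ in $\Sigma$. Hence $|R_hf|\lesssim\lambda$ on $\{G_h<\lambda\}$.
\end{proof}

\subsection{Equivalence of norms}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:F}]
Let $\Y=\ell^q(\L^p)$ for the first theorem and $\Y=\L^p(\ell^q)$ for the second. Choose $1<r<p$, with also $r<q$ in the second case, and $\gamma$ such that $\theta<\gamma<1/r'$.

We use two properties of $\Y$. First, $\cM_r$ is bounded on $\Y$. This follows from Lemma~\ref{lem:M}, combined in the second case with the Fefferman--Stein inequality \cite{FS}, which says that $M$ is bounded on $\L^a(\IR^d;\L^b)$ for $1<a<\infty$ and $1<b\le\infty$. Second, convolution in the index with a geometrically decaying sequence is bounded on $\Y$. Since $0<\theta<\gamma<1/r'$, it follows that
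\begin{align}\label{eq:AG}
 \|h^\theta A_h\|_\Y\lesssim\|h^\theta R_hf\|_\Y\qquad\text{and}\qquad\|h^\theta G_h\|_\Y\lesssim\|h^\theta\cE_hu\|_\Y .
\end{align}

\step{Step 1: Uniqueness.}
If $u,\tilde u$ are solutions with traces $f,\tilde f$, then Proposition~\ref{prop:S}(3) gives
\begin{align}\label{eq:stab}
 \|u(t)-\tilde u(t)\|_\X\le\lim_{s\to0}\|u(s)-\tilde u(s)\|_\X=\|f-\tilde f\|_\X .
\end{align}

\step{Step 2: From the solution to the datum.}
Let $(h^\theta\cE_hu)\in\Y$. By Lemma~\ref{lem:trace}, $u$ has a trace $f$. Proposition~\ref{prop:lower} and \eqref{eq:AG} give $\|h^\theta R_hf\|_\Y\lesssim\|h^\theta\cE_hu\|_\Y$.

\step{Step 3: From the datum to the solution.}
Let $(h^\theta R_hf)\in\Y$. Splitting $g\in\L^p$ at the height $\nu=k^{-1/p}\|g\|_p$, we see that
\begin{align*}
 \|g-R_kg\|_\X\le2\|(|g|-\nu)_+\|_1+k\nu\le3k^{1/p'}\|g\|_p .
\end{align*}
We have $\|R_lf\|_p\lesssim l^{-\theta}$ and $\theta<1/p'$. So by \eqref{eq:tele}, $R_kf-R_1f$ converges in $\X$ as $k\to0$ in $\ID$. Applying $R_1$ identifies the limit, and thus $\|R_kf-f\|_\X\to0$.

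Put $u_k(t)=S_tR_kf$. By Proposition~\ref{prop:S}(3) there are $u(t)\in\Sigma_{-1}$ with
\begin{align}\label{eq:approx}
 \sup_{t>0}\|u_k(t)-u(t)\|_\X\le\|R_kf-f\|_\X .
\end{align}
Fix $t$ and let $G=\sup_{k\in\ID}|u_k(t)|$. Corollary~\ref{cor:upper} and Lemma~\ref{lem:linear} give
\begin{align}\label{eq:G}
 \min\{G,tG^m/h\}\lesssim A_h\qquad(h\in\ID).
\end{align}
By \eqref{eq:AG} and Lemma~\ref{lem:weak}, $G\in\L^{p\kappa,\infty}$. This space lies in $\Sigma$, because $p\kappa>1$. Write $u_k(t)=G\psi_k$ with $|\psi_k|\le1$, and let $\psi$ be a weak$^*$ cluster point of $\psi_k$ as $k\to0$. For $\chi\in\L^1\cap\L^\infty$, the functional $\psi\mapsto\int\chi R_1(G\psi)\,\d\mu$ is weak$^*$ continuous. Hence $R_1u(t)=R_1(G\psi)$. Therefore $u(t)\in\Sigma$ and $|u(t)|\le G$.

Now \eqref{eq:approx} and Proposition~\ref{prop:S}(3) show that $u$ is a solution. Each $u_k$ has the trace $R_kf$ by Proposition~\ref{prop:S}(4), so $u$ has the trace $f$. Finally, \eqref{eq:G} gives $\cE_hu\lesssim A_h$, and \eqref{eq:AG} gives $\|h^\theta\cE_hu\|_\Y\lesssim\|h^\theta R_hf\|_\Y$.

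\step{Step 4: The explicit norms.}
Let $u$ be any solution and $U(t)=t^\theta|u(t)|^\kappa$. We write the argument for finite exponents; the other cases are similar.

Fix $x$ and let $I_h=\{t:h\le t|u(t,x)|^{m-1}<2h\}$ for $h\in\ID$. These sets cover the times at which $u(t,x)\neq0$. For almost every $t\in I_h$ we have
\begin{align*}
 U\le(2h)^\theta|u|\qquad\text{and}\qquad(h/t)^{1/(m-1)}\simeq|u|\le\cE_hu .
\end{align*}
The substitution $s=(h/t)^{1/(m-1)}$ gives $\int_{I_h}U^q\,\d t/t\lesssim(h^\theta\cE_hu)^q$. Summing in $h$, we get the pointwise bound
\begin{align*}
 \|U\|_{\L^q(\d t/t)}\lesssim\|h^\theta\cE_hu\|_{\ell^q}.
\end{align*}

For the converse, put $u_t^*=\sup_{t\le t'\le2t}|u(t')|$ for $t\in\ID$. Then
\begin{align*}
 \sum_{h\in\ID}(h^\theta\cE_hu)^q\le\sum_{t\in\ID}\sum_{h\in\ID}h^{\theta q}\min\Big\{u^*_t,\frac{2t}h(u_t^*)^m\Big\}^q\lesssim\sum_{t\in\ID}\big(t^\theta(u_t^*)^\kappa\big)^q .
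\end{align*}
By \eqref{eq:max}, $u_t^*\lesssim\cM u(s)$ for every $s\in(t/2,t)$. If $p=q$, we use $\|u_t^*\|_{p\kappa}\lesssim\|u(s)\|_{p\kappa}$ and average in $s$. This proves Theorem~\ref{thm:B}(3). In the situation of Theorem~\ref{thm:F}, Lemma~\ref{lem:M} bounds the last sum by a multiple of
\begin{align*}
 \int_0^\infty\big(M(s^{\theta/\kappa}u(s))\big)^{q\kappa}\,\frac{\d s}s .
\end{align*}
Since $\kappa>1-\theta$, both $p\kappa$ and $q\kappa$ exceed $1$. The Fefferman--Stein inequality completes the proof.
\end{proof}

\begin{remark}
A shift in time decreases $\cE_hu$. Therefore the flow is bounded on each of our spaces, uniformly in $t$. Inequality \eqref{eq:stab} gives stability with respect to the datum in the norm of $\X$.
\end{remark}

\section{Optimality of the range}
\label{sec:sharp}

\noindent The obstruction comes from the fat tails of fast diffusion in the plane. They appear even when the datum has a compactly supported potential.

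\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\gamma=2m/(1-m)$, so that $(\gamma+2)m=\gamma$.

\step{Step 1: A lower bound in the plane.}
Take $0\le F\in\mathrm C_c^\infty(\IR^2)$ with $F=1$ on the unit circle, and let $f=\Delta F$. Fix $t_0>0$ with $t_0\|f\|_\infty^m\le1/2$. For small $\eps>0$, the function
\begin{align*}
 V(t,x)=\eps\,t^{1/(1-m)}|x|^{-\gamma}
\end{align*}
satisfies $\partial_tV\le\phi(\Delta V)$ and $V\le1/2$ on $[0,t_0]\times\{|x|\ge1\}$. Indeed, the first inequality amounts to $\eps/(1-m)\le(\eps\gamma^2)^m$.

Consider the scheme \eqref{eq:euler} for $f$, with $n\tau\le t_0$. Put $v_n=F+z_n$ and $V_n=V(n\tau,\cdot)$. Since $V$ is convex in $t$,
\begin{align*}
 v_n-v_{n-1}=\tau\phi(\Delta v_n),\qquad V_n-V_{n-1}\le\tau\phi(\Delta V_n).
\end{align*}
Functions in $\cD$ are Lipschitz. So $u_n=\Delta v_n$ is uniformly continuous, and it is integrable by Lemma~\ref{lem:J}. Hence $u_n$ and $v_n$ vanish at infinity. Moreover, $v_n\ge1/2\ge V_n$ on the unit circle.

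We claim that $V_n\le v_n$ on $\{|x|\ge1\}$. This is clear for $n=0$. If it holds for $n-1$ but not for $n$, then $V_n-v_n$ has a positive maximum at a point with $|x|>1$. At this point $\Delta V_n\le\Delta v_n$, so $V_n-v_n\le V_{n-1}-v_{n-1}\le0$, a contradiction. Letting $\tau\to0$, we find $c>0$ with
\begin{align}\label{eq:tail}
 z(t_0,x)\ge c|x|^{-\gamma}\qquad\text{for large }|x|.
\end{align}

\step{Step 2: An upper bound in every dimension.}
Suppose that a solution with bounded datum satisfies $\sup_hh^\theta\|\cE_hu\|_p\le K$. By Lemma~\ref{lem:weak}, the norm of $\phi(u(t))$ in $\L^{p\kappa/m,\infty}$ is at most $(2Kt^{-\theta})^{m/\kappa}$. This is integrable near $t=0$, because $m\theta<\kappa$. The space is normable, because $p\kappa>m$. Integrating in $t$ gives
\begin{align}\label{eq:zweak}
 \big|\{|z(t_0)|>s\}\big|\lesssim K^ps^{-p\kappa/m}\qquad(s>0).
\end{align}

\step{Step 3: Conclusion.}
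Assume that the estimate in the theorem holds. If $d=2$, we apply \eqref{eq:zweak} with $s=c(3R)^{-\gamma}$. By \eqref{eq:tail}, for all large $R$,
\begin{align}\label{eq:contra}
 R^2\lesssim R^{2p\kappa/(1-m)} .
\end{align}
This contradicts $p\kappa<1-m$.

If $d\ge3$, write $x=(x',x'')\in\IR^2\times\IR^{d-2}$. Take $\chi\in\mathrm C_c^\infty(\IR^{d-2})$ equal to $1$ on the unit ball. For $\ell\ge1$ put $F_\ell(x)=F(x')\chi(x''/\ell)$ and $f_\ell=\Delta F_\ell$, and let $z^{(\ell)}$ be the corresponding function $z$. Since $\|R_hf_\ell\|_p\le\min\{\|f_\ell\|_p,2\|F_\ell\|_p/h\}$, we have
\begin{align*}
 \|f_\ell\|^p_{\dot\B^{-2\theta}_{p,q}}\lesssim\ell^{d-2}.
\end{align*}
For any points with $|a_\ell|\le\ell/2$, the translates $f_\ell(x',x''+a_\ell)$ converge boundedly to $f(x')$. The solution with this datum is the planar one, by the uniqueness in Lemma~\ref{lem:J}. So by Proposition~\ref{prop:S}, the same translates of $z^{(\ell)}(t_0)$ converge locally in measure to $z(t_0,x')$.

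Fix a large $R$. By \eqref{eq:tail}, once $\ell$ is large we have $z^{(\ell)}(t_0)>c(3R)^{-\gamma}$ on at least half of each set $\{R<|x'|<2R\}\times(a+[0,1]^{d-2})$ with $|a|\le\ell/2$. Thus \eqref{eq:zweak} gives $R^2\ell^{d-2}\lesssim\ell^{d-2}R^{2p\kappa/(1-m)}$, with a constant independent of $R$ and $\ell$. This is again \eqref{eq:contra}.
\end{proof}

\begin{remark}
Three questions are not settled here. The first is the critical line $\beta=-2/p'$, on which the identity \eqref{eq:energy} lies. The second is the optimal range for one fixed $m$; for $m>1$ in particular it may be larger than ours. The third is whether the condition $\theta<1/q'$ in Theorem~\ref{thm:F} is necessary.
\end{remark}

\end{document}
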